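\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{ThmIntro}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}
\theoremstyle{definition}
\newtheorem*{Cont*}{Contents}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Mack}{\text{-}\mathsf{Mack}}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
\newcommand{\Fam}{\text{-}\mathsf{Fam}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}

\begin{document}

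\title{A short proof of the general Greenlees--May splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouc, Dell'Ambrogio and Martos showed that, once the group order is inverted, Brauer quotients identify Mackey modules over a Green functor with tuples of modules over skew group rings. We give a short proof from the axioms. An averaging formula shows that the counit of the relevant adjunction is invertible, and one induction, which includes the Green functor among its own modules, does the same for the unit. We also compare the tensor structures directly, and determine exactly which Green functors admit the splitting.
\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec:intro}

Throughout, $G$ is a finite group and $W_G(H)=N_G(H)/H$ for $H\leq G$.

By work of Greenlees--May \cite[App.\,A]{GM95} and Th\'evenaz--Webb \cite{TW90,TW95}, a rational Mackey functor for $G$ amounts to one rational representation of $W_G(H)$ for each conjugacy class $\Cl(H)$ of subgroups. Bouc, Dell'Ambrogio and Martos \cite{BDM24} extended this to modules over any Green functor~$R$, commutative or not. They consider the functor
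\begin{equation}\label{eq:Br}
\Br\colon R\Mack\longrightarrow \prod_{\Cl(H),\ H\leq G}\ol R(H)\rtimes W_G(H)\Mod
\end{equation}
which sends a Mackey $R$-module $M$ to its Brauer quotients $\ol M(H)$, that is, to the groups $M(H)$ modulo induction from proper subgroups. Our purpose is to give a simpler proof of their main result:

\begin{ThmIntro}[{\cite[Theorem 4.5]{BDM24}}]\label{Thm:splitting}
For every Green functor $R$ for $G$, the functor \eqref{eq:Br} has a right adjoint~$\Phi$. If $Q\subseteq\bbQ$ is a subring containing $|G|^{-1}$ and $R_Q=Q\otimes_\bbZ R$, the adjunction restricts to an adjoint equivalence
\[
R_Q\Mack\simeq\prod_{\Cl(H),\ H\leq G}Q\otimes_\bbZ\ol R(H)\rtimes W_G(H)\Mod .
\]
\end{ThmIntro}

The proof in \cite{BDM24}, which follows Schwede's treatment of plain Mackey functors \cite[Theorem 3.4.22]{Sch18}, has three stages. The adjunction is taken from the $G$-set theory of Green functors \cite[Lemma 11.6.1]{Bou97}. Its unit is then identified with the Brauer homomorphism, whose bijectivity is quoted from Th\'evenaz \cite{The88}. Finally, essential surjectivity is obtained by lifting idempotent endomorphisms. For plain Mackey functors there is also a route through the idempotents of the Burnside ring and a chain of change-of-group adjunctions, presented in full by Barnes--K\k{e}dziorek \cite{BK22}.

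The proof below uses none of these results. We index Brauer quotients by \emph{all} subgroups rather than by conjugacy classes, so that $\Phi$ and its $R$-action are given by short formulas which are easily checked. The counit is then invertible by the averaging formula~\eqref{eq:average}. The main point is Proposition~\ref{Prop:key}: \emph{for any Green functor, if the counit is invertible then so is the unit}. Indeed, the unit is surjective by an immediate induction, and its surjectivity for the module $R$ supplies an element which forces its injectivity for every module. In particular, the bijectivity of the Brauer homomorphism is proved along the way.

\begin{center} $***$ \end{center}

We add two complements, neither of which is needed for Theorem~\ref{Thm:splitting}. The first is a direct proof, by generators and relations, of the other algebraic result of \cite{BDM24}. Its authors express a wish for such a verification, and argue with bisets instead. For plain Mackey functors, see also \cite[Ch.\,8--10]{Bou97} and \cite[Prop.\,5.13]{BGHL19}.

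\begin{ThmIntro}[{\cite[Theorem 5.1]{BDM24}}]\label{Thm:tensor}
If $R$ is commutative, the functor \eqref{eq:Br} is strong symmetric monoidal. Hence so is the equivalence of Theorem~\ref{Thm:splitting}.
\end{ThmIntro}

The second exploits the fact that our proof divides by an integer only once.

\begin{ThmIntro}\label{Thm:criterion}
For any Green functor $R$, the functor \eqref{eq:Br} is an equivalence if and only if for every $H\leq G$ there is an $a_H\in\ol R(H)$ with $\sum_{w\in W_G(H)}wa_H=1$.
\end{ThmIntro}

\begin{Rem}\label{Rem:credit}
The constructions we use are not new. The Mackey functor $\Phi\ol M$ and the map $\beta$ of Section~\ref{sec:adjoint} are the twin functor and Brauer homomorphism of \cite{The88}, where the kernel and cokernel of $\beta$ are studied; Theorem~\ref{Thm:criterion} should be seen as a module-theoretic companion to that work. Without its $R$-action, $\Phi$ is Boltje's upper plus construction \cite{Bol98}, whose adjunctions are discussed in \cite{Cos07,Mut26}. With its $R$-action, it is Bouc's right adjoint in other notation. Lastly, when $|G|$ is invertible, the element $e$ in the proof of Proposition~\ref{Prop:key} is the image of a primitive idempotent of the Burnside ring, and playing that idempotent against the Frobenius relations is a classical device. The simplification lies in obtaining $e$ from the induction itself, with no knowledge of the Burnside ring.
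\end{Rem}

\begin{Cont*}
We fix notation in Section~\ref{sec:Mackey}, construct the adjunction in Section~\ref{sec:adjoint}, and prove Theorem~\ref{Thm:splitting} in Section~\ref{sec:splitting}. Theorems~\ref{Thm:tensor} and~\ref{Thm:criterion} are proved in Sections~\ref{sec:tensor} and~\ref{sec:criterion}.
\end{Cont*}

\section{Mackey modules and skew group rings}
\label{sec:Mackey}

We write ${}^gL=gLg^{-1}$, and $L<K$ means that $L$ is a proper subgroup of~$K$. Sums over cosets or double cosets run over representatives. Rings are unital, and may be zero.

\begin{Rec}
A \emph{Mackey functor} $M$ consists of abelian groups $M(K)$ for $K\leq G$, with additive maps $\res^K_L\colon M(K)\to M(L)$ and $\ind^K_L\colon M(L)\to M(K)$ for $L\leq K$, and conjugations $M(K)\to M({}^gK)$, $m\mapsto gm$, for $g\in G$. The axioms are:
\begin{enumerate}
\item[(M1)] Restriction and induction are transitive, and are the identity if $L=K$.
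\item[(M2)] Conjugation commutes with restriction and induction, $g(g'm)=(gg')m$, and $K$ acts trivially on $M(K)$.
\item[(M3)] For $J,L\leq K$ and $m\in M(L)$,
\[
\res^K_J\ind^K_L m=\sum_{g\in J\backslash K/L}\ind^J_{J\cap{}^gL}\res^{{}^gL}_{J\cap{}^gL}(gm).
\]
\end{enumerate}
A \emph{Green functor} is a Mackey functor $R$ whose values are rings, whose restrictions and conjugations are ring homomorphisms, and which satisfies (M5) below for $M=R$. A \emph{Mackey $R$-module} is a Mackey functor $M$ with a left $R(K)$-module structure on each $M(K)$ such that, whenever the terms are defined:
\begin{enumerate}
\item[(M4)] $\res^K_L(r\cdot m)=\res^K_Lr\cdot\res^K_Lm$ and $g(r\cdot m)=gr\cdot gm$.
\item[(M5)] $r\cdot\ind^K_Lm=\ind^K_L(\res^K_Lr\cdot m)$ and $\ind^K_Lr\cdot m=\ind^K_L(r\cdot\res^K_Lm)$.
\end{enumerate}
A morphism in $R\Mack$ is a collection of $R(K)$-linear maps commuting with restriction, induction and conjugation.
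\end{Rec}

\begin{Rec}
The \emph{Brauer quotient} of $M$ at $H$ is
\[
\ol M(H):=M(H)\Big/\sum_{L<H}\ind^H_LM(L),
\]
and $[m]$ denotes the class of $m\in M(H)$. By (M5), $\ol R(H)$ is a ring and $\ol M(H)$ is a module over it. By (M2), $W_G(H)$ acts on both. A module over the \emph{skew group ring} $\ol R(H)\rtimes W_G(H)$ is an $\ol R(H)$-module with an additive $W_G(H)$-action such that $w(av)=(wa)(wv)$. By (M4), $\ol M(H)$ is one. Choosing one $H$ in each conjugacy class gives the functor~\eqref{eq:Br}.
\end{Rec}

It is more convenient not to make this choice.

\begin{Def}
A \emph{family} is a $\bbZ G$-module $V$ with a decomposition $V=\bigoplus_{H\leq G}V_H$ into abelian groups and an $\ol R(H)$-module structure on each $V_H$, such that $H$ acts trivially on $V_H$ and
\[
gV_H=V_{{}^gH},\qquad g(av)=(ga)(gv)\qquad(g\in G,\ a\in\ol R(H),\ v\in V_H).
\]
Families form a category $R\Fam$, whose morphisms are the $G$-maps restricting to $\ol R(H)$-linear maps $V_H\to V'_H$. We write $v_H$ for the $H$-component of $v\in V$.
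\end{Def}

Every Mackey $R$-module gives a family $\ol M:=\bigoplus_{H\leq G}\ol M(H)$. The family $\ol R$ is a ring, and acts on every family componentwise.

\begin{Lem}\label{Lem:families}
The functor $V\mapsto(V_H)_{\Cl(H)}$ is an equivalence from $R\Fam$ to the target of~\eqref{eq:Br}.
\end{Lem}

\begin{proof}
In a family $V$, the sum of the components at the conjugates of $H$ is naturally $\bbZ G\otimes_{\bbZ N_G(H)}V_H$, with $a\in\ol R({}^gH)$ acting by $a(g\otimes v)=g\otimes(g^{-1}a)v$. Conversely, for any $\ol R(H)\rtimes W_G(H)$-module $V_H$ this formula is compatible with the relation $gn\otimes v=g\otimes nv$ for $n\in N_G(H)$, and defines a family. Summing over $\Cl(H)$ gives a quasi-inverse.
\end{proof}

From now on we regard $\Br$ as the functor $R\Mack\to R\Fam$, $M\mapsto\ol M$.

\section{The right adjoint}
\label{sec:adjoint}

\begin{Not}
For a family $V$, let $p_L\colon V\to V$ be the projection onto $\bigoplus_{H\leq L}V_H$. For $a\in\ol R$ and $v\in V$ we have
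\begin{equation}\label{eq:p}
p_Jp_L=p_{J\cap L},\qquad g\,p_L=p_{{}^gL}\,g,\qquad p_L(av)=(p_La)v=a(p_Lv).
\end{equation}
For a Mackey $R$-module $M$ and $K\leq G$, the \emph{Brauer homomorphism} is
\[
\beta\colon M(K)\longrightarrow p_K\ol M,\qquad \beta(m)_H:=[\res^K_Hm]\quad(H\leq K).
\]
\end{Not}

\begin{Lem}\label{Lem:beta}
We have $\beta(gm)=g\beta(m)$ and $\beta(r\cdot m)=\beta(r)\beta(m)$, as well as
\[
\beta(\res^K_Lm)=p_L\beta(m),\qquad \beta(\ind^K_Lm)=\sum_{g\in K/L}g\beta(m).
\]
\end{Lem}

\begin{proof}
The first three formulas follow from (M2), (M4) and (M1), respectively. For the last, compare components at $H\leq K$, using (M3) with $J=H$. Only the double cosets $HgL$ with $H\leq{}^gL$ survive in $\ol M(H)$. Each of them is a single coset $gL$, and contributes $[\res^{{}^gL}_H(gm)]=\beta(gm)_H$. For all other cosets $gL$ we have $\beta(gm)_H=0$ by definition.
\end{proof}

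These formulas dictate the definition of $\Phi$.

\begin{Def}
For a family $V$, let $\Phi V(K):=(p_KV)^K$ be the group of $K$-fixed elements of $\bigoplus_{H\leq K}V_H$. Conjugation is given by the $G$-action on $V$, and
\[
r\cdot v:=\beta(r)v,\qquad \res^K_Lv:=p_Lv,\qquad \ind^K_Lv:=\sum_{g\in K/L}gv .
\]
Note that $V_K\subseteq\Phi V(K)$, since $K$ acts trivially on $V_K$.
\end{Def}

\begin{Prop}\label{Prop:adjunction}
This defines a functor $\Phi\colon R\Fam\to R\Mack$ which is right adjoint to $\Br$. The unit is $\beta\colon M\to\Phi\ol M$. The counit $\eps\colon\ol{\Phi V}\to V$ is given by $\eps[v]=v_K$ for $v\in\Phi V(K)$.
\end{Prop}

\begin{proof}
By \eqref{eq:p} and Lemma~\ref{Lem:beta}, the operations land in the required groups, make $\Phi V(K)$ an $R(K)$-module (note that $\beta(1)=p_K1$), and satisfy (M1), (M2) and (M4). For (M3), let $v\in\Phi V(L)$ and split $K/L$ into $J$-orbits. As $gv=p_{{}^gL}\,gv$, we get
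\[
p_J\sum_{g\in K/L}gv=\sum_{g\in J\backslash K/L}\ \sum_{j\in J/(J\cap{}^gL)}j\,p_{J\cap{}^gL}(gv).
\]
For (M5), let $r\in R(K)$, $v\in\Phi V(L)$ and $r'\in R(L)$, $v'\in\Phi V(K)$. Since $\beta(r)$ and $v'$ are fixed by $K$, while $v$ and $\beta(r')$ are fixed by $p_L$, we have
\begin{align*}
r\cdot\ind^K_Lv&=\sum_{g\in K/L}g\big(\beta(r)v\big)=\sum_{g\in K/L}g\big((p_L\beta(r))\,v\big)=\ind^K_L(\res^K_Lr\cdot v),\\
\ind^K_Lr'\cdot v'&=\sum_{g\in K/L}g\big(\beta(r')v'\big)=\sum_{g\in K/L}g\big(\beta(r')\,p_Lv'\big)=\ind^K_L(r'\cdot\res^K_Lv').
\end{align*}
So $\Phi V$ is a Mackey $R$-module, functorially in $V$, and Lemma~\ref{Lem:beta} says that $\beta$ is a morphism $M\to\Phi\ol M$.

The maps $\Phi V(K)\to V_K$, $v\mapsto v_K$, commute with conjugation and send $r\cdot v$ to $[r]v_K$. They kill elements induced from $L<K$, whose nonzero components lie at subgroups of order at most $|L|$. So $\eps$ is a morphism of families. Both $\beta$ and $\eps$ are visibly natural. The two triangle identities read $\beta(m)_K=[m]$ for $m\in M(K)$, and $(p_Hv)_H=v_H$ for $v\in\Phi V(K)$ and $H\leq K$. Both hold by definition.
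\end{proof}

\section{The splitting}
\label{sec:splitting}

Since $V_K\subseteq\Phi V(K)$, the counit is always surjective. It is therefore invertible precisely when the following holds for all families $V$ and all $K\leq G$:
\begin{equation}\label{eq:star}
v\in\Phi V(K)\ \text{ and }\ v_K=0\quad\Longrightarrow\quad v\in\sum_{L<K}\ind^K_L\Phi V(L).
\end{equation}

\begin{Prop}\label{Prop:key}
Let $R$ be any Green functor. If \eqref{eq:star} holds for all $V$ and $K$, then the unit is invertible too, so that $\Br$ and $\Phi$ form an adjoint equivalence.
\end{Prop}

\begin{proof}
We show by induction on $|K|$ that $\beta\colon M(K)\to\Phi\ol M(K)$ is bijective for all Mackey $R$-modules~$M$. Assume this for all $L<K$. The sums below run over these~$L$, and are empty if $K=1$.

\emph{Surjectivity.} Given $v\in\Phi\ol M(K)$, choose $m\in M(K)$ with $[m]=v_K$. By \eqref{eq:star} and the induction hypothesis, $v-\beta(m)=\sum\ind^K_L\beta(m_L)$ for some $m_L\in M(L)$. Hence $v=\beta(m+\sum\ind^K_Lm_L)$.

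\emph{Injectivity.} By surjectivity for the module $R$, there is an $e\in R(K)$ such that $\beta(e)$ has component $[1]$ at $K$ and $0$ elsewhere. Let $m\in M(K)$ satisfy $\beta(m)=0$. The $K$-components give $[1-e]=0$ and $[m]=0$, so we can write
\[
1-e=\sum\ind^K_Lr_L,\qquad m=\sum\ind^K_Lm_L .
\]
For $L<K$ we have $\beta(\res^K_Le)=p_L\beta(e)=0$ and $\beta(\res^K_Lm)=0$. Thus $\res^K_Le=0$ and $\res^K_Lm=0$ by the induction hypothesis. Now (M5) yields
\[
m=e\cdot m+(1-e)\cdot m=\sum\ind^K_L(\res^K_Le\cdot m_L)+\sum\ind^K_L(r_L\cdot\res^K_Lm)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:splitting}]
The right adjoint is provided by Lemma~\ref{Lem:families} and Proposition~\ref{Prop:adjunction}. As $Q$ is a localization of $\bbZ$, the two categories in the theorem are the full subcategories of the source and target of \eqref{eq:Br} on the objects whose underlying groups are $Q$-modules. Moreover $\ol{R_Q}(H)=Q\otimes_\bbZ\ol R(H)$, and the adjunction for $R$ restricts to the one for $R_Q$, which is given by the same formulas. So it suffices to check \eqref{eq:star} for families $V$ over~$R_Q$.

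Let $v\in\Phi V(K)$. Since $v$ is fixed by $K$ and each $v_H$ is fixed by $H$,
\begin{equation}\label{eq:average}
v=\frac1{|K|}\sum_{g\in K}\ \sum_{H\leq K}g(v_H)=\sum_{H\leq K}\ind^K_H\Big(\frac{|H|}{|K|}\,v_H\Big).
\end{equation}
If $v_K=0$, only proper subgroups contribute. This proves \eqref{eq:star}, and the theorem.
\end{proof}

\begin{Rem}
The functors $\Br$ and $\Phi$ preserve countability, and the whole adjunction respects gradings and linearity over a commutative ground ring. Hence the variants in \cite[Remark 4.6]{BDM24} follow as well, including the one used for equivariant KK-theory in \cite[\S6]{BDM24}.
\end{Rem}

\section{The tensor structures}
\label{sec:tensor}

In this section $R$ is commutative. Modules over $\ol R(H)\rtimes W_G(H)$ are tensored over $\ol R(H)$, with the diagonal group action.

\begin{Rec}[{\cite[Ch.\,1 and \S6.6]{Bou97}}]
For Mackey $R$-modules $M$ and $N$, the group $(M\otimes_RN)(H)$ is the quotient of $\bigoplus_{L\leq H}M(L)\otimes_{R(L)}N(L)$ by the relations
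\begin{gather}
\langle\ind^L_Jm\otimes n\rangle_L=\langle m\otimes\res^L_Jn\rangle_J,\qquad
\langle m\otimes\ind^L_Jn\rangle_L=\langle\res^L_Jm\otimes n\rangle_J,\label{eq:rel-ind}\\
\langle hm\otimes hn\rangle_{{}^hL}=\langle m\otimes n\rangle_L,\label{eq:rel-conj}
\end{gather}
for $J<L\leq H$ in \eqref{eq:rel-ind}, and $L\leq H$, $h\in H$ in \eqref{eq:rel-conj}. The subscript of a symbol indicates its summand. (This is the presentation of \cite[\S3]{BDM24}, with $G$-sets over $G/H$ decomposed into orbits.) Induction sends each symbol to the symbol of the same name, conjugation acts on both factors, and $R(H)$ acts on the summand $L$ through $\res^H_L$. The tensor unit is $R$. On symbols with subscript $H$, the associativity, symmetry and unit constraints are given by those of $\otimes_{R(H)}$.
\end{Rec}

\begin{proof}[Proof of Theorem~\ref{Thm:tensor}]
Passing from $(M\otimes_RN)(H)$ to its Brauer quotient amounts to killing all summands with $L<H$. What remains is $M(H)\otimes_{R(H)}N(H)$ modulo the relations with $L=H$. Among these, \eqref{eq:rel-conj} is vacuous, while \eqref{eq:rel-ind} becomes
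\[
\ind^H_Jm\otimes n=0,\qquad m\otimes\ind^H_Jn=0\qquad(J<H).
\]
By right exactness of the tensor product, we obtain an isomorphism
\[
\ol M(H)\otimes_{\ol R(H)}\ol N(H)\overset{\sim}{\longrightarrow}\ol{M\otimes_RN}(H),\qquad[m]\otimes[n]\longmapsto[\langle m\otimes n\rangle_H].
\]
The formula shows that it is natural, $\ol R(H)$-linear and $W_G(H)$-equivariant. As unit map we take the identity of $\ol R(H)$. The coherence diagrams commute on elementary tensors, because on both sides the constraints are induced by those of $\otimes_{R(H)}$.
\end{proof}

\section{Splitting without inverting the group order}
\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{Thm:criterion}]
If $\Br$ is an equivalence, the counit is invertible. So by Proposition~\ref{Prop:key}, we must show that the elements $a_H$ exist if and only if \eqref{eq:star} always holds.

Suppose they exist, and let $v\in\Phi V(K)$ with $v_K=0$. For $H<K$, put $b_H:=\sum_{w\in W_K(H)\backslash W_G(H)}wa_H$, so that $\sum_{w\in W_K(H)}wb_H=1$. As $v_H$ is fixed by $W_K(H)$, this gives $v_H=\sum_{w\in W_K(H)}w(b_Hv_H)$. Letting $H$ run over representatives of the $K$-conjugacy classes of proper subgroups of $K$, we find
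\[
v=\sum_H\ \sum_{g\in K/N_K(H)}g(v_H)=\sum_H\ind^K_H(b_Hv_H),
\]
which proves \eqref{eq:star}.

Conversely, assume \eqref{eq:star}. Applying it to $v-v_K$ for $v\in\Phi V(K)$, we see by induction on $|K|$ that $\Phi V(K)=\sum_{H\leq K}\ind^K_HV_H$. In particular, the identity of the ring $\ol R$, which lies in $\Phi\ol R(G)$, has the form $1=\sum_H\ind^G_Ha_H$ with $a_H\in\ol R(H)$. Since $\ind^G_{{}^gH}(ga)=\ind^G_Ha$, we may arrange that $H$ runs over any prescribed set of representatives of the conjugacy classes. The $H$-component of this equation is then $1=\sum_{w\in W_G(H)}wa_H$.
\end{proof}

\begin{Exa}
Let $G$ act faithfully on a field $F$, and let $R(H)=F^H$, with inclusions as restrictions and Galois traces as inductions. These traces are surjective. Hence $\ol R(H)=0$ for $H\neq1$, and $\ol R(1)=F$ contains an element of trace one. Theorem~\ref{Thm:criterion} recovers the descent equivalence $R\Mack\simeq F\rtimes G\Mod$, even if the characteristic of $F$ divides~$|G|$.
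\end{Exa}

\end{document}
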